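\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Lbar}{{\overline L}}
\newcommand{\Vbar}{{\overline V}}
\newcommand{\Ybar}{{\overline Y}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\ob}{{\mathfrak a}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\newcommand{\per}{\mathrm{P}}
\newcommand{\ind}{\mathrm{I}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\HH}{H}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
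\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Relative Brauer groups of torsors of period two\\ via sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutz described the relative Brauer group of a genus one curve of period two in terms of a conic and the values of an explicit algebra at the rational points of the Jacobian. We give an elementary proof. Each rational point is represented by the difference of two opposite vertices of a cube inscribed in the curve, and its Brauer class is found by factoring a difference of two squares. The same calculation proves Creutz's theorem for Jacobians of hyperelliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

The relative Brauer group $\Br(V/K)$ of a smooth, projective, geometrically integral variety $V$ over a field $K$ is the kernel of $\Br(K)\to\Br(\kk(V))$. It is also the image of a map $\ob_V$ which measures the failure of a Galois invariant divisor class to contain a rational divisor. A conic has, up to multiples, only one divisor class to consider. On a curve of genus one, every rational point of the Jacobian gives another.

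Lichtenbaum \cite{Lic} showed that on these points $\ob_V$ agrees with Tate's pairing, and with evaluation of a Brauer class on the Jacobian. \c Ciperiani and Krashen \cite{CK} extended this to abelian varieties. Curves of index $2$ were treated explicitly by Han \cite{Han} and by Haile and Han \cite{HH}, and all curves of period $2$ by Creutz \cite{Cre}. Creutz's proof passes through the Weil--Ch\^atelet group. It combines the theorem of Creutz and Viray \cite{CV}, which computes the image there of a certain algebra, with Lichtenbaum's comparison of three pairings and the identification of Tate's pairing with $\ob_V$.

The other approaches known to us also pass through the cohomology of the Jacobian. One can write Tate's pairing as a cup product, or polarize the period--index obstruction \cite{ON}, and then translate the Weil pairing into quaternion symbols as in \cite{CG,FSS}. One can also use Fisher's Azumaya algebra of a quadric intersection \cite{Fis}, whose properties are verified by computer algebra.

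Here we compute $\ob_V$ from its definition, using one explicit divisor and products of linear forms. The proof of the main theorem uses none of the results above, and no pairing, theta group or Clifford algebra.

\subsection{Statement of the results}
Let $K$ be a field of characteristic not $2$, let $f\in K[x]$ be monic and separable of degree $d\ge3$, and put $L=K[\theta]/f(\theta)$. Let $X$ be the smooth projective curve $y^2=cf(x)$, where $c\in K^\times$, and let $J$ be its Jacobian. For $\ell\in L^\times$ put
\[
\calA_\ell=\Cor_{\kk(X_L)/\kk(X)}[\ell,x-\theta]_2\in\Br(\kk(X)),
\]
where $[\,\cdot\,,\cdot\,]_2$ is the class of a quaternion algebra. We write $\per(V)$ and $\ind(V)$ for the images of $\Pic(\Vbar)^{G_K}$ and $\Pic(V)$ in the N\'eron--Severi group of $\Vbar$. For a curve these are the subgroups of $\Z$ generated by the period and the index.

\subsection{Elliptic curves}
Take $d=3$ and $c=1$. For $\ell\in L^\times$ of square norm, expand
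$\ell(u+\theta v+\theta^2w)^2=Q^{(0)}+\theta Q^{(1)}+\theta^2Q^{(2)}$ with $Q^{(j)}\in K[u,v,w]$, and define
\[
V_\ell=\{Q^{(1)}+t^2=Q^{(2)}=0\}\subset\PP^3,\qquad C_\ell=\{Q^{(2)}=0\}\subset\PP^2 .
\]
The main theorem is the following.

\begin{Theorem}[{\cite[Theorem 1.1]{Cre}}]\label{thm:elliptic}
Let $V$ be a curve of genus one and period $2$ with Jacobian $X:y^2=f(x)$.
\begin{enumerate}
\item $V\simeq V_\ell$ for some $\ell\in L^\times$ of square norm.
\end{enumerate}
For every such $\ell$ the following hold.
\begin{enumerate}\setcounter{enumi}{1}
\item The map $P\mapsto\calA_\ell(P)$ gives an exact sequence
\[
X(K)/2X(K)\To\Br(V/K)\To\per(V)/\ind(V)\To0 .
\]
\item The classes $\calA_\ell(P)$, for $P\in X(K)$, and the class $[C_\ell]$ generate $\Br(V/K)$.
\item $\per(V)=\ind(V)$ if and only if $[C_\ell]=\calA_\ell(P)$ for some $P\in X(K)$.
\end{enumerate}
\end{Theorem}

The idea is as follows. Over a separable closure, $V_\ell$ has equations $\ell_iz_i^2=x-\theta_i$ for $i=1,2,3$. Its points with $x=x(P)$ are the vertices $(\pm r_1,\pm r_2,\pm r_3)$ of a cube, and the difference of two opposite vertices represents $P$. The Galois group changes this divisor by the divisors of explicit products of the functions $z_i+r_i$, which cut out faces of the cube. The identity
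\begin{equation}\label{eq:squares}
\ell_i(z_i+r_i)(z_i-r_i)=x-x(P)
\end{equation}
then turns the $2$-cocycle defining $\ob_V(P)$ into the textbook cocycle of a corestricted quaternion algebra. The proof is complete at the end of Section~\ref{sec:elliptic}.

These equations and their sign changes are standard in $2$-descent; see \cite{Cas,BS}, and \cite{Zar} for the relation between choices of square roots and halves of a point. Our proof of (1) is the usual descent argument (compare \cite[Theorem 3.4]{BS}), and the conic is handled essentially as in \cite{Cre}. What we have not found in the literature is the direct calculation of $\ob_V$ from the cube.

\subsection{Hyperelliptic curves}
For any $d$, an element $\ell\in L^\times$ of square norm determines a torsor $V_\ell$ under $J$ \cite{Sch,PS}. We recall its definition in Section~\ref{sec:hyper}, where a cube of dimension $d$ gives the following.

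\begin{Theorem}[{\cite[Theorem 1.3]{Cre}}]\label{thm:hyper}
Suppose that $\Br(X/K)=0$ and that $\ell\in L^\times$ has square norm. Evaluating $\calA_\ell$ on rational divisors of degree $0$ gives an exact sequence
\[
J(K)/2J(K)\To\Br(V_\ell/K)\To\per(V_\ell)/\ind(V_\ell)\To0 .
\]
\end{Theorem}

Creutz's exact sequence for curves of period and index $4$ is recovered in Remark~\ref{rem:four}. We neither use nor reprove his version of the \c Ciperiani--Krashen theorem for arbitrary varieties \cite[Theorem 1.4]{Cre}.

\subsection{Notation}
Let $\Kbar$ be a separable closure of $K$ with Galois group $G_K$; a bar denotes base change to $\Kbar$. The roots $\theta_1,\dots,\theta_d$ of $f$ identify $\Lbar$ with $\Kbar^d$. We write $b_i$ for the coordinates of $b\in\Lbar$ and $N(b)=\prod b_i$ for its norm. The group $G_K$ permutes the indices as it permutes the roots, and $(\sigma b)_{\sigma i}=\sigma(b_i)$.

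The letters $S,T$ denote subsets of $\{1,\dots,d\}$, and $\triangle$ denotes symmetric difference. We call $S$ \emph{even} if $|S|$ is even. The element $\eps_S\in\Lbar$ has coordinate $-1$ at the indices in $S$ and $1$ at the others.

\section{The relative Brauer group of a variety}

This section recalls two standard facts.

\subsection{The basic exact sequence}
Let $Y$ be smooth, projective and geometrically integral, and let $[D]\in\Pic(\Ybar)^{G_K}$. Choose functions $h_\sigma$ with $\divv h_\sigma=\sigma D-D$. Then $\ob_Y([D])\in\Br(K)$ is the class of the constant $2$-cocycle
\[
(\sigma,\tau)\longmapsto h_\sigma\,\sigma(h_\tau)/h_{\sigma\tau}.
\]
In other words, $\ob_Y$ is the composite of the connecting maps
\[
\Pic(\Ybar)^{G_K}\To\HH^1(K,\kk(\Ybar)^\times/\Kbar^\times)\To\HH^2(K,\Kbar^\times).
\]
The first has kernel $\Pic(Y)$, and is onto because $\HH^1(K,\Div\Ybar)=0$. The second is injective with image $\Br(Y/K)$, by Hilbert's Theorem 90. So $\ob_Y$ identifies $\Pic(\Ybar)^{G_K}/\Pic(Y)$ with $\Br(Y/K)$. Dividing by the classes from $\Pic^0$ gives an exact sequence
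\begin{equation}\label{eq:basic}
\Pic^0(\Ybar)^{G_K}\xrightarrow{\ \ob_Y\ }\Br(Y/K)\To\per(Y)/\ind(Y)\To0 .
\end{equation}
The map $\ob_Y$ commutes with pullback, base change and corestriction. For a conic $C$ it sends the class of a geometric point to $[C]$, since $[C]$ generates the group $\Br(C/K)$, of order at most $2$ \cite[\S5.4]{GS}.

\subsection{Corestrictions of quaternion algebras}
For $b,b'\in L^\times$ put $\langle b,b'\rangle=\Cor_{L/K}[b,b']_2$. This symbol is symmetric, bimultiplicative and killed by $2$. The projection formula gives $\langle b,b\rangle=\langle-1,b\rangle=[-1,N(b)]_2$.

If $\rho\in\Lbar^\times$ and $\rho^2\in L$, define sets $S_\sigma=S_\sigma(\rho)$ by $\sigma\rho=\eps_{S_\sigma}\rho$. Then $S_{\sigma\tau}=S_\sigma\triangle\sigma S_\tau$. If $\rho^2$ has square norm, then $N(\rho)\in K$ and so every $S_\sigma$ is even.

\begin{Lemma}\label{lem:cor}
The class $\langle\rho^2,b\rangle$ is represented by $(\sigma,\tau)\mapsto\prod_{i\in S_\sigma\cap\sigma S_\tau}b_i$.
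\end{Lemma}

\begin{proof}
Let $n_\sigma\in\Z^d$ be the indicator vector of $S_\sigma$. Shapiro's lemma identifies $\Br(L)$ with $\HH^2(K,\Lbar^\times)$, and corestriction with the map induced by $N$ \cite[\S I.6]{NSW}. The usual cocycle of the cyclic algebra $[\rho^2,b]_2$ is $b^{(n_\sigma+\sigma n_\tau-n_{\sigma\tau})/2}$, with powers taken coordinatewise \cite[XIV, \S\S1--2]{Ser}. The exponent is the indicator vector of $S_\sigma\cap\sigma S_\tau$.
\end{proof}

\section{Relative Brauer groups via sign changes}\label{sec:cube}

A reader interested only in Theorem~\ref{thm:elliptic} may take $d=3$ and $c=1$ in this section.

Let $\ell\in L^\times$ and $Z=u_0+u_1\theta+\dots+u_{d-1}\theta^{d-1}$. Define $Y_\ell\subset\PP^d$, with coordinates $(u_0:\dots:u_{d-1}:t)$, by the vanishing of the coefficients of $\theta,\dots,\theta^{d-1}$ in $\ell Z^2+\theta t^2$. For $d=3$ this is $V_\ell$. Over $\Kbar$ the equations say that $\ell_iZ_i^2+\theta_it^2$ is independent of $i$. At most one of $t,Z_1,\dots,Z_d$ vanishes at any point, and the Jacobian criterion shows that $Y_\ell$ is a smooth complete intersection of $d-1$ quadrics. In particular it is a geometrically integral curve, of genus one if $d=3$.

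With $z=Z/t$, the curve $Y_\ell$ carries a $K$-rational function $x$ such that
\[
x-\theta=\ell z^2 .
\]
Over $\Kbar$ the map $x$ is a Galois covering, whose group consists of the $2^d$ sign changes $z\mapsto\eps_Sz$. We write $R_S$ for the image of a point $R$ under $\eps_S$. If $cN(\ell)=a^2$ with $a\in K$, then $y=aN(z)$ defines a map $\pi\colon Y_\ell\to X$. Geometrically it is the quotient by the even sign changes.

Fix $R\in Y_\ell(\Kbar)$ with $t\ne0$, and put $x_0=x(R)$ and $r=z(R)$. Then $\ell_i(z_i^2-r_i^2)=x-x_0$, which is \eqref{eq:squares}. For even $S$ define
\[
h_S=(x-x_0)^{-|S|/2}\prod_{i\in S}(z_i+r_i).
\]

\begin{Lemma}\label{lem:div}
Let $H$ be the hyperplane section $t=0$. Then
\[
\divv(z_i+r_i)=\sum_{T\ni i}R_T-H,\qquad \divv(x-x_0)=\sum_TR_T-2H,
\]
and hence $\divv h_S=\sum_T\bigl(|S\cap T|-|S|/2\bigr)R_T$.
\end{Lemma}

\begin{proof}
The hyperplane $Z_i+r_it=0$ meets $Y_\ell$ in the affine scheme given by $z_i=-r_i$ and $z_j^2=r_j^2$ for $j\ne i$. Its cycle is $\sum_{T\ni i}R_T$; the multiplicities are correct even if some $r_j$ vanishes. In the same way $\divv(z_i-r_i)=\sum_{T\not\ni i}R_T-H$. Now apply \eqref{eq:squares}.
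\end{proof}

The next proposition is the heart of the proof.

\begin{Proposition}\label{prop:cocycle}
Suppose that $x_0\in K$. Let $m\in L^\times$ be such that $m/\ell$ has square norm and $m_i=x_0-\theta_i$ whenever $x_0\neq\theta_i$. Then there are even sets $S_\sigma$ such that $\sigma R=R_{S_\sigma}$ and
\[
(\sigma,\tau)\longmapsto h_{S_\sigma}\,\sigma(h_{S_\tau})/h_{S_{\sigma\tau}}
\]
is a constant cocycle representing $\langle\ell,m\rangle+[-1,N(\ell)]_2$.
\end{Proposition}

\begin{proof}
Choose $\rho$ with $\rho^2=m/\ell$ and $\rho_i=r_i$ whenever $r_i\ne0$. The sets $S_\sigma=S_\sigma(\rho)$ are even, and $\sigma r=\eps_{S_\sigma}r$, so $\sigma R=R_{S_\sigma}$. Since $z$ is defined over $K$,
\[
\sigma(h_{S_\tau})=(x-x_0)^{-|S_\tau|/2}\prod_{i\in\sigma S_\tau}(z_i\pm r_i),
\]
with the minus sign exactly when $i\in S_\sigma$. Recall that $S_{\sigma\tau}=S_\sigma\triangle\sigma S_\tau$. An index in just one of $S_\sigma$ and $\sigma S_\tau$ therefore contributes the same factor to the numerator and the denominator of the cocycle. What remains is
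\[
\prod_{i\in S_\sigma\cap\sigma S_\tau}\frac{(z_i+r_i)(z_i-r_i)}{x-x_0}
=\prod_{i\in S_\sigma\cap\sigma S_\tau}\ell_i^{-1}.
\]
By Lemma~\ref{lem:cor} this represents $\langle m/\ell,1/\ell\rangle=\langle\ell,m\rangle+\langle\ell,\ell\rangle$.
\end{proof}

\section{Elliptic curves}\label{sec:elliptic}

Let $d=3$ and $c=1$, let $O$ be the origin of $X$, and let $\ell$ have square norm. The conic $C_\ell$ is smooth, since $Q^{(2)}=\sum_i\ell_iZ_i^2/f'(\theta_i)$. Forgetting $t$ gives a double covering $V_\ell\to C_\ell$, whose involution $R\mapsto R^-$ is $z\mapsto-z$. So all the divisors $R+R^-$ lie in one Galois invariant class $M$, the pullback of the class of a point. By functoriality,
\begin{equation}\label{eq:conic}
\ob_{V_\ell}(M)=[C_\ell].
\end{equation}

\begin{Proposition}\label{prop:elliptic}
There is an isomorphism of elliptic curves $\phi\colon X\to\Jac(V_\ell)$ such that $\ob_{V_\ell}(\phi(P))=\calA_\ell(P)$ for every $P\in X(K)$.
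\end{Proposition}

\begin{proof}
Put $D(R)=R-R^-$. If $t(R)\ne0$ and $|S|=2$, Lemma~\ref{lem:div} gives
\begin{equation}\label{eq:D}
\divv h_S=R_S+R_{\{1,2,3\}}-R_\emptyset-R_{\{1,2,3\}\setminus S}=D(R_S)-D(R).
\end{equation}
The outer terms also agree for $S=\emptyset$. Thus the $K$-morphism
\[
V_\ell\To\Jac(V_\ell),\qquad R\longmapsto[D(R)]=[2R]-M,
\]
is invariant under the even sign changes, and factors as $\phi\circ\pi$. Both this morphism and $\pi$ have degree $4$, so $\phi$ is an isomorphism. The points above $O$ have $t=0$, hence $R=R^-$, and so $\phi(O)=0$.

Let $P\in X(K)$. Suppose that $g\in\kk(X_L)^\times$ is a unit at $P$ and differs from $x-\theta$ by a square. Then $\calA_\ell(P)=\langle\ell,m\rangle$ with $m=g(P)$. At $O$ take $g=(x-\theta)x^2/y^2$, which gives $\calA_\ell(O)=0$ as required. If $P\ne O$ and $y(P)\ne0$, take $g=x-\theta$. If $P$ has order $2$, say $P=(\theta_1,0)$, replace the first coordinate of $x-\theta$ by $(x-\theta_2)(x-\theta_3)$.

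In the last two cases $m$ has square norm, and Proposition~\ref{prop:cocycle} applies to any point $R$ above $P$. By \eqref{eq:D},
\[
\sigma D(R)-D(R)=D(R_{S_\sigma})-D(R)=\divv h_{S_\sigma}.
\]
So the cocycle in that proposition is the one defining $\ob_{V_\ell}([D(R)])=\ob_{V_\ell}(\phi(P))$. Since $N(\ell)$ is a square, its class is $\langle\ell,m\rangle=\calA_\ell(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
(1) As $V$ has period $2$, it has a Galois invariant divisor class $M'$ of degree $2$. The $K$-morphism $p\colon V\to X$, $R\mapsto[2R]-M'$, is geometrically multiplication by $2$. The duplication formula
\[
x\circ[2]-\theta_i=\Bigl(\frac{(x-\theta_i)^2-f'(\theta_i)}{2y}\Bigr)^2
\]
shows that $p^*x-\theta=s^2$ for some $s\in L\otimes\kk(\Vbar)$. The cocycle $\sigma s/s$ takes values in $\{\pm1\}^3\subset\Lbar^\times$. By Hilbert's Theorem 90 it equals $\sigma\lambda/\lambda$ for some $\lambda\in\Lbar^\times$. Then $\ell=\lambda^2$ and $z=s/\lambda$ are defined over $K$, and $p^*x-\theta=\ell z^2$. The function $a=p^*y/N(z)$ satisfies $a^2=N(\ell)$, so it lies in $K$. Hence $z$ defines a morphism $V\to V_\ell$ whose composite with $\pi$ is $p$. Since $p$ and $\pi$ both have degree $4$, it is an isomorphism.

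(2) Let $V=V_\ell$. By Proposition~\ref{prop:elliptic}, evaluation of $\calA_\ell$ is the first map of \eqref{eq:basic}. Its values are killed by $2$, so it factors through $X(K)/2X(K)$.

(3) Since the period is $2$, the group $\Pic(\Vbar)^{G_K}$ is generated by $\Pic^0(\Vbar)^{G_K}$ and $M$. Apply $\ob_V$ and use \eqref{eq:conic}.

(4) By (2) and (3), $\per(V)/\ind(V)\simeq\Br(V/K)/\calA_\ell(X(K))$ is generated by $[C_\ell]$.
\end{proof}

\section{Hyperelliptic curves}\label{sec:hyper}

Now let $d$ and $c$ be arbitrary. If $N(\ell)$ or $cN(\ell)$ is a square, a residue computation shows that $\calA_\ell$ is unramified \cite[Theorem 1.1]{CV}. Like any unramified class, it can be evaluated on a rational divisor $E=\sum n_PP$ by $\calA_\ell(E)=\sum n_P\Cor_{K(P)/K}\calA_\ell(P)$, and the result depends only on the class of $E$ \cite[\S4]{Lic}. For a torsor $V$ under $J$, we identify $\Pic^0(\Vbar)$ with $J(\Kbar)$ by pulling back along an Abel--Jacobi map $\overline X\to\overline J\simeq\Vbar$.

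\subsection{The cube of dimension $d$}

\begin{Proposition}\label{prop:hyper}
Suppose that $cN(\ell)$ is a square. Let $V$ be a torsor under $J$, and let $\psi\colon Y_\ell\to V$ be a $K$-morphism such that $2(\psi(R)-\psi(R'))=[\pi R-\pi R']$ for all geometric points $R,R'$. Then $\ob_V(E)=\calA_\ell(E)$ for all $E\in\Pic^0(X)$.
\end{Proposition}

\begin{proof}
Write $Y=Y_\ell$, and this time put
\[
D(R)=-\sum_T\lfloor|T|/2\rfloor\,R_T .
\]
For even $S$ we have $\lfloor|S\triangle T|/2\rfloor=\lfloor|T|/2\rfloor+|S|/2-|S\cap T|$. So Lemma~\ref{lem:div} again gives $D(R_S)-D(R)=\divv h_S$ when $t(R)\ne0$. It also gives
\[
-2D(R)=\sum_T|T|R_T-\sum_TR_T+\sum_{T\text{ even}}R_T\ \sim\ (d-2)H+\pi^*(\pi R).
\]
The hypothesis on $\psi$ implies that $2\psi^*=\pi^*$ on $J(\Kbar)$. Fix $P_0\in X(\Kbar)$. The morphism
\[
R\longmapsto[D(R)]+\psi^*[\pi R-P_0]
\]
from $\Ybar$ to its Picard scheme therefore becomes constant when doubled. As $\Ybar$ is connected, it is itself constant.

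Represent $E$ by a divisor $\sum n_PP$ whose points have separable residue fields and lie off the zeros and poles of $y$. This is possible by Bertini's theorem if $K$ is infinite, and by the moving lemma if $K$ is finite. For each $P$, embed $K(P)$ in $\Kbar$ and choose $R_P\in Y(\Kbar)$ above $P$. Apply Proposition~\ref{prop:cocycle} over $K(P)$ with $m=x(P)-\theta$. It shows that $[D(R_P)]$ is invariant over $K(P)$, with obstruction $\calA_\ell(P)+[-1,N(\ell)]_2$.

Corestrict these classes to $K$ and add them with weights $n_P$. Since $E$ has degree $0$, the constant terms cancel. The resulting divisor class is $-\psi^*E$, and its obstruction is $\calA_\ell(E)$. Hence $\ob_V(E)=\ob_Y(\psi^*E)=-\calA_\ell(E)=\calA_\ell(E)$.
\end{proof}

\subsection{Torsors of period two}
We recall the classical description of $J[2]$ \cite{Sch}, \cite[\S\S6--7]{PS}. Let $\mathfrak m$ be the polar divisor of $x$ on $X$. The map
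\[
S\longmapsto\xi(S)=\Bigl[\sum_{i\in S}(\theta_i,0)-\tfrac{|S|}{2}\,\mathfrak m\Bigr]
\]
is an equivariant homomorphism from the group of even sets onto $J[2]$, and the Weil pairing is $e(\xi(S),\xi(T))=(-1)^{|S\cap T|}$. If $\ell$ has square norm and $\lambda^2=\ell$, then $V_\ell$ is by definition the twist of $J$ by the cocycle $\sigma\mapsto\xi(S_\sigma(\lambda))$. For even $d$ this may depend on the sign of $N(\lambda)$; either choice is allowed.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Since $\Br(X/K)=0$, we have $J(K)=\Pic^0(X)$. By \eqref{eq:basic} it suffices to show that $\ob_{V_\ell}(E)=\calA_\ell(E)$ for $E$ in this group. This may be checked over $\kk(X)$, again because $\Br(X/K)=0$. So we may assume that $X$ has a rational point $P_0=(x_0,y_0)$ with $y_0\ne0$. Put $m=x_0-\theta$, so that $cN(m)=y_0^2$. Taking $a=y_0$, the rational point $R_0\in Y_m$ with $z=1$ lies above $P_0$.

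Pull back $[2]\colon J\to J$ along $P\mapsto[P-P_0]$. Geometrically, the resulting covering of $X$ is obtained by adjoining square roots of the functions $(x-\theta_i)/(x-\theta_j)$, and $Q\in J[2]$ multiplies such a root by $e(Q,\xi(\{i,j\}))$. On $Y_m$ this root is a constant multiple of $z_i/z_j$, which $\eps_S$ multiplies by $(-1)^{|S\cap\{i,j\}|}$. So there is a morphism $\psi_0\colon\Ybar_m\to\overline J$ with
\[
2\psi_0(R)=[\pi R-P_0],\qquad\psi_0(R_S)=\psi_0(R)+\xi(S)\quad\text{for even }S.
\]
Normalized by $\psi_0(R_0)=0$, it is unique and hence defined over $K$.

The map $z\mapsto\lambda z$ exhibits $Y_{\ell m}$, with $a=y_0N(\lambda)$, as the twist of the covering $Y_m\to X$ by $\sigma\mapsto\eps_{S_\sigma(\lambda)}$. Thus $\psi_0$ twists to a $K$-morphism $\psi\colon Y_{\ell m}\to V_\ell$. Proposition~\ref{prop:hyper} applies to both $\psi$ and $\psi_0$, and gives
\[
\calA_\ell(E)=\calA_{\ell m}(E)-\calA_m(E)=\ob_{V_\ell}(E)-\ob_J(E).
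\]
The last term vanishes because $J$ has a rational point.
\end{proof}

\begin{Remark}\label{rem:four}
Let $d=4$ and let $cN(\ell)$ be a square. Forgetting $t$ maps $Y_\ell$ onto the quadric intersection $V=Y_\ell/\{\pm1\}\subset\PP^3$ of \cite[Theorem 1.2]{Cre}. The induced map $V\to X$ is unramified with geometric group $(\Z/2\Z)^2$, so it is a $2$-covering. Proposition~\ref{prop:hyper} gives $\ob_V=\calA_\ell$ on $\Pic^0(X)$, and functoriality gives $\ob_X=2\ob_V$ on $J(K)$.

If $V$ has period and index $4$, then $X$ has period and index $2$. By \eqref{eq:basic}, both relative Brauer groups are then images of $J(K)$. The kernels of $\ob_V$ and $2\ob_V$ on $J(K)$ are $\Pic^0(V)$ and $\Pic^0(X)$, so we obtain the exact sequence in part (4) of that theorem:
\[
0\To\Pic^0(V)\To\Pic^0(X)\xrightarrow{\ \calA_\ell\ }\Br(V/K)\xrightarrow{\ 2\ }\Br(X/K)\To0 .
\]
\end{Remark}

\section{An example}

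The proof also exhibits the splitting of $\calA_\ell(P)$ over $\kk(V_\ell)$. Take $X:y^2=x^3-25x$ over $\Q$, with $\theta=(0,5,-5)$ and $\ell=(-1,1,-1)$. Then $V_\ell$ is given by
\[
x=-z_1^2=z_2^2+5=-z_3^2-5 .
\]
The point with $r=(-2,3\sqrt{-1},\sqrt{-1})$ lies above $P=(-4,6)$. Complex conjugation acts on it as the sign change on $S=\{2,3\}$, and
\[
h_S=\frac{(z_2+3\sqrt{-1})(z_3+\sqrt{-1})}{x+4}.
\]
By \eqref{eq:squares}, the product of $h_S$ with its conjugate is $1/(\ell_2\ell_3)=-1$. That is,
\[
\Bigl(\frac{z_2z_3-3}{x+4}\Bigr)^2+\Bigl(\frac{z_2+3z_3}{x+4}\Bigr)^2=-1
\]
in $\kk(V_\ell)$. So the obstruction is $[-1,-1]_2$, in agreement with
\[
\calA_\ell(P)=[-1,-4]_2+[1,-9]_2+[-1,1]_2 .
\]

\end{document}
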